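\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\CW{\mathcal W}
\def\CK{\mathcal K}
\def\proj{\operatorname{proj}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Ces\`aro means for log-concave weights]{Boundedness of partial sums and Ces\`aro means in $L^p$ for log-concave weights on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical index of the Ces\`aro $(C,\delta)$ means of orthogonal polynomial expansions in $L^p$, $1<p<\infty$, is determined for every log-concave weight on the line. For the even exponential weights of Levin and Lubinsky, the means of positive order that are uniformly bounded are characterized for all $1\le p\le\infty$. In particular, the de la Vall\'ee Poussin means for Erd\H{o}s weights are uniformly bounded.
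\end{abstract}

\maketitle

\section{Introduction}

Legendre series converge in $L^p[-1,1]$ exactly when $4/3<p<4$ (\cite{P,NR}). Outside this range their Ces\`aro $(C,\delta)$ means are uniformly bounded exactly when (\cite{AH,CM})
\begin{equation}\label{index}
\delta>\delta(p):=\max\{2|\tfrac1p-\tfrac12|-\tfrac12,\,0\}.
\end{equation}
Expansions in Hermite functions have the same range of mean convergence (\cite{AW}), but Thangavelu \cite{Th} proved that their critical index is only $\delta(p)/3$, which is $1/6$ in $L^1$; see also \cite{MW}. For Laguerre expansions we refer to the recent paper \cite{SST} and its references.

Much less is known for other weights $e^{-2Q}$ with $Q$ convex. Put $T(x)=xQ'(x)/Q(x)$. For Freud weights, where $T$ is bounded, the boundedness of the $(C,1)$ means goes back to Freud (see \cite{L}), and partial sums were studied in \cite{JL}. When $T$ is unbounded, as for Erd\H{o}s weights, the estimates of the $(C,1)$ means in \cite{LMa,LMs} carry additional factors. The bound of Itoh, Sakai and Suzuki \cite{ISS} for the norm of the de la Vall\'ee Poussin means is $CT(a_n)^{1/4}$, under a growth restriction on $T$, where $a_n$ is the Mhaskar--Rakhmanov--Saff number. For $Q=(1-x^2)^{-\alpha}$, modified partial sums were treated in \cite{MN}. To our knowledge, it has remained open whether the factor $T(a_n)^{1/4}$ is needed, and the critical index has not been found even for $e^{-x^4}$.

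We answer both questions, and we find the critical index for every log-concave weight $w$, with no assumption of smoothness or symmetry. For $1<p<\infty$, condition \eqref{index} is always sufficient, with a bound independent of $w$, and the critical index is
\begin{equation}\label{crit}
\tau(w)\,\delta(p),\qquad \tau(w):=\limsup_{n\to\infty}\frac{\log\Lambda_n}{\log n}\in[\tfrac13,1].
\end{equation}
Here $\Lambda_n$, defined in \eqref{Lambda}, measures how strongly the equilibrium measure concentrates at the ends of its support. The Hermite and Legendre weights give the two extreme values of $\tau$.

As in Sogge \cite{So}, we decompose the Ces\`aro multiplier dyadically, and as in Dai and Xu \cite{DX}, we estimate the pieces by $L^2$ bounds that depend on the position and size of a ball. Freud's argument applies Bessel's inequality on the whole line; we replace it by a local inequality, Lemma \ref{lem:local}. This requires a pointwise estimate of the Christoffel--Darboux kernel, which must be obtained from convexity alone. For it we combine the Hankel operator equations on the circle (cf.\ \cite{GC}), a non-analytic extension of the phase (cf.\ \cite{MM}), and a comparison of weights of Korous type (cf.\ \cite[\S7.1]{Sz}).

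Section 2 collects the facts on equilibrium measures that we use, and Section 3 states the results. The kernel is estimated in Section 4 and averages of partial sums in Section 5. Section 6 treats the Ces\`aro means, and Section 7 the exponential weights.

\section{Preliminary}

\subsection{Orthogonal expansions}
A log-concave weight is a function $w=e^{-V}$ with $0<\int w<\infty$, where $V:\RR\to(-\infty,\infty]$ is convex and lower semicontinuous. Let $p_k$ be its orthonormal polynomials and $\psi_k=p_k\sqrt w$. With $A_n^\delta=\binom{n+\delta}{n}$, define
$$
\proj_kf=\langle f,\psi_k\rangle\psi_k,\qquad P_n=\sum_{k<n}\proj_k,\qquad
S_n^\delta=\frac1{A_n^\delta}\sum_{k\le n}A_{n-k}^\delta\proj_k .
$$
We write $\|\cdot\|_p$ both for the norm of $L^p(\RR,dx)$ and for the operator norm on it. Thus the expansion of $g$ in the $p_k$ is measured in the norm $\|g\sqrt w\|_p$, as usual for exponential weights. Since $w$ decays exponentially, the span of the $\psi_k$ is dense in $L^p(\operatorname{supp}w)$ for $p<\infty$. On that space uniform boundedness of the means is therefore equivalent to convergence.

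The kernel of $P_n$ is $K_n(x,y)=\sum_{k<n}\psi_k(x)\psi_k(y)$, and
\begin{equation}\label{CD}
F_n(x,y):=(x-y)K_n(x,y)=\mathrm{const}\cdot[\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)].
\end{equation}
The letters $c,C$ denote positive constants, absolute unless stated otherwise, and $A\sim B$ means $cA\le B\le CA$.

\subsection{Equilibrium measures}
The following facts can be found in \cite[Chapters I and IV]{ST}. Let $\mu_n$ be the unique positive measure of mass $n$ that minimizes $\iint\log|x-y|^{-1}d\mu\,d\mu+\int V d\mu$. Its support is an interval $I_n=[\alpha_n,\beta_n]$, which increases with $n$. Define $\eta_n^\pm$ and $\Lambda_n$ by
\begin{equation}\label{Lambda}
\mu_n[\beta_n-\eta_n^+,\beta_n]=\mu_n[\alpha_n,\alpha_n+\eta_n^-]=\tfrac12,\qquad
\Lambda_n=\max_\pm\,(|I_n|/\eta_n^\pm)^{1/2}.
\end{equation}
Affine changes of variable preserve $\Lambda_n$ and all our operator norms. Dropping the index $n$ when it is fixed, we set
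\begin{gather*}
d^+(x)=|x-\beta|+\eta^+,\qquad d^-(x)=|x-\alpha|+\eta^-,\qquad d=\min\{d^+,d^-\},\\
\chi=(d^+/d^-)^{1/4},\qquad \rho(x)=\sqrt{(\beta-x)(x-\alpha)}\quad(x\in I),\\
E(x)=\exp\Bigl\{-c_0\Bigl[\frac{(x-\beta)_+}{\eta^+}+\frac{(\alpha-x)_+}{\eta^-}
+n\Bigl(\frac{\dist(x,I)}{|I|}-1\Bigr)_+\Bigr]\Bigr\}.
\end{gather*}
The absolute constant $c_0>0$ may be decreased finitely many times. In this way $E$ absorbs fixed powers of the expression in square brackets.

Call $w$ \emph{smooth} if $V\in C^\infty(\RR)$. In this case the constant in $u(z)=2\int\log|z-t|\,d\mu(t)+\mathrm{const}$ can be chosen so that $u=V$ on $I$ and $u\le V$ on $\RR$. The density of $\mu$ is
\begin{equation}\label{sigma}
\sigma(x)=\frac{\rho(x)}{2\pi^2}\int_I\frac{V'(s)-V'(x)}{s-x}\frac{ds}{\rho(s)}
=\frac1{2\pi^2}\int_IG_I(x,s)V''(s)\,ds,
\end{equation}
where the second form comes from integration by parts and
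$$G_I(x,s)=\operatorname{arcsinh}\frac{2\rho(x)\rho(s)}{|I|\,|x-s|}.$$
The endpoint equations say that the convex function $(a,r)\mapsto\frac1\pi\int_0^\pi V(a+r\cos\theta)d\theta$ has gradient $(0,2n/r)$ at the center and radius of $I_n$. Since the gradient is monotone,
\begin{equation}\label{length}
|I_k|\le|I_n|\le (n/k)|I_k|,\qquad 1\le k\le n .
\end{equation}

\subsection{Some estimates}
Statements about the endpoint $\beta$ have mirror images at $\alpha$, which we use without comment.

\begin{lem}\label{lem:eq}
Let $w$ be smooth, $|I|\sim1$, $N(h)=\mu[\beta-h,\beta]$ and $0<h\le h'\le|I|$. Then
\begin{gather}
N(h)\sim h^{1/3}\|\sigma\|_{L^{3/2}[\beta-h,\beta]}\sim\int_I\frac{h^{3/2}\rho(s)}{h+\beta-s}V''(s)\,ds,\label{N}\\
c(h'/h)^{1/2}\le N(h')/N(h)\le C(h'/h)^{3/2},\qquad cn^{-2}\le\eta^\pm\le Cn^{-2/3},\label{growth}\\
\int_{\beta-h}^\beta\log_+\frac h{|z-t|}\,d\mu(t)\le CN(h),\qquad z\in\mathbb C.\label{logint}
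\end{gather}
Moreover, $e^{u-V}\le CE$ on $\RR$.
\end{lem}

\begin{proof}
Put $a=\beta-s$. By \eqref{sigma} and the inequalities of Minkowski and H\"older, \eqref{N} follows if the $L^1$ and $L^{3/2}$ means of $G_I(\cdot,s)$ over $[\beta-h,\beta]$ are $\sim\sqrt h\,\rho(s)/(h+a)$. Let $h\le|I|/4$. If $a\ge2h$, then $G_I(t,s)\sim\sqrt{\beta-t}\,\rho(s)/a$ there. If $a\le2h$, then $G_I(t,s)\ge c\sqrt{a/h}$ for $h/2\le\beta-t\le h$, while
$$
G_I(t,s)\le C\sqrt{\frac a{\beta-t}}\quad(|t-s|\ge\tfrac a2),\qquad
G_I(t,s)\le\log\frac{Ca}{|t-s|}\quad(|t-s|\le\tfrac a2).
$$
The claim follows in both cases. The last two bounds, or their mirror images, also give $\|G_I(\cdot,s)\|_{L^{3/2}(I)}\le C\rho(s)$, which settles $h>|I|/4$. Now \eqref{growth} follows from \eqref{N} and $N(|I|)=n$, and \eqref{logint} from H\"older's inequality.

On $[\beta,\infty)$ the function $V-u$ is convex and nonnegative, and it vanishes at $\beta$. On $(\beta,\beta+h)$ we have $-u''=2\int(x-t)^{-2}d\mu\ge N(h)/(2h^2)$. Hence $(V-u)(x)\ge N(h)(x-\beta-h)/(2h)$. Take $h=\eta^+$ and $h=|I|$.
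\end{proof}

\begin{lem}\label{lem:chr}
Let $w$ be smooth and $L\ge0$. Suppose that $J:=[\alpha+L\eta^-,\beta-L\eta^+]$ equals $[-1,1]$ and that $|I|\le4$. Write $z=(\zeta+\zeta^{-1})/2$ with $|\zeta|\le1$, and let $D_0$ be the outer function with $|D_0(e^{i\theta})|^2=w(\cos\theta)$ and $D_0(0)>0$. Then
\begin{equation}\label{green}
|\zeta^nD_0(\zeta)|^{-2}\le C_Le^{u(z)} .
\end{equation}
If $R$ is a polynomial of degree at most $n$, $A>0$ and $x\ge\beta-A\eta^+$, then
\begin{equation}\label{chr}
|R(x)|^2w(x)\le C_{L,A}\frac{E(x)}{\eta^+}\int_J|R|^2w .
\end{equation}
If $\deg R\le n-m$ and $|x-\beta|\le A\eta^+$, the right side may be multiplied by $\exp(-c_{L,A}\,m\sqrt{\eta^+})$.
\end{lem}

\begin{proof}
Let $g$ be the Green function of the complement of $J$. Then
$$-2\log|\zeta^nD_0(\zeta)|-u(z)=2\int_{I\setminus J}g(z,t)\,d\mu(t).$$
For $1<t\le1+h$, $h=L\eta^+$, comparison with the complement of $[1-h,1]$ gives $g(z,t)\le C+\log_+(h/|z-t|)$. So \eqref{green} follows from \eqref{growth} and \eqref{logint}.

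The function $R(z)\zeta^{n-m}D_0(\zeta)(1-\zeta^2)^{1/2}$ has squared $H^2$ norm $\frac2\pi\int_J|R|^2w$, and $|1-\zeta^2|(1-|\zeta|^2)\ge c\min\{1,|\Im z|\}$. Therefore
$$
|R(z)|^2\le C_L\frac{|\zeta|^{2m}e^{u(z)}}{\min\{1,|\Im z|\}}\int_J|R|^2w .
$$
Take logarithms and average over $|z-x|=\eta^+$. The mean of $u$ is $u(x)+2\int\log_+(\eta^+/|x-t|)d\mu(t)\le u(x)+C_A$. This gives \eqref{chr}. If $|x-\beta|\le A\eta^+$, the mean of $\log|\zeta|$ is at most $-c_{L,A}\sqrt{\eta^+}$.
\end{proof}

Integrating \eqref{chr} and its mirror image, we obtain
\begin{equation}\label{range}
\int_\RR|R|^2w\le C_L\int_J|R|^2w,\qquad \deg R\le n.
\end{equation}

A general $w$ is reached by approximation. Take smooth convex $V_j$ within $1/j$ of $\inf_y(V(y)+j|\cdot-y|)$. For large $j$ the weights $e^{-V_j}$ have a common exponentially decaying majorant, and they tend to $w$. So each $\psi_k$ is a dominated pointwise limit of the corresponding functions. The equilibrium measures are tight and converge weakly to $\mu_n$, by lower semicontinuity of the energy and uniqueness. Their endpoints converge as well, because $N(h)\ge cn(h/|I|)^{3/2}$, and then so do $\eta^\pm$. In particular \eqref{length} and \eqref{growth} hold for every log-concave weight, and
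\begin{equation}\label{Lrange}
cn^{1/3}\le\Lambda_n\le Cn .
\end{equation}

\section{Main Results}

\subsection{Log-concave weights}
Here $w$ is an arbitrary log-concave weight.

\begin{thm}\label{thm:univ}
Let $1<p<\infty$ and $\delta>\delta(p)$, or let $4/3<p<4$ and $\delta=0$. Then $\sup_n\|S_n^\delta\|_p\le C_{p,\delta}$, where the constant does not depend on $w$.
\end{thm}

The Legendre weight shows that this range cannot be enlarged. Below it we have the following criterion.

\begin{thm}\label{thm:sharp}
Let $1<p<\infty$ and $0<\delta<\delta(p)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_n\|S_n^\delta\|_p<\infty$;
\item[(ii)] $\|\proj_n\|_p=O(n^\delta)$;
\item[(iii)] $\Lambda_n^{\delta(p)}=O(n^\delta)$.
\end{enumerate}
\end{thm}

These two theorems and \eqref{Lrange} give \eqref{crit}. To include $p=1$ and $p=\infty$ we assume the customary bound for the Christoffel function,
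\begin{equation}\label{H}
K_n(x,x)\le C_w\,n/\rho_n(x),\qquad x\in I_n,\ n\ge1 .
\end{equation}

\begin{thm}\label{thm:end}
Assume \eqref{H} and that $\Lambda_n=O(n^\tau)$ for some $\tau<1$. Then {\rm(i)--(iii)} are equivalent for all $1\le p\le\infty$ and $\delta>0$. Moreover, the de la Vall\'ee Poussin means $v_n=\frac1n\sum_{k=n+1}^{2n}P_k$ are uniformly bounded on $L^p$ for $1\le p\le\infty$.
\end{thm}

Without these assumptions we do not decide the line $\delta=\delta(p)$, nor do we prove boundedness for $p=1,\infty$. Partial sums at $p=4/3$ and $p=4$ are not treated. The sufficiency statements rest on the following estimate.

\begin{thm}\label{thm:block}
Let $1\le M\le2n$, and let $\CW$ be a set of at most $M$ integers in $[n,2n]$. Put $\Lambda=\max_{k\in\CW}\Lambda_k$ and $U=\sum_{k\in\CW}c_kP_k$, where $|c_k|\le1/M$. Then
$$\|U\|_p\le C_p(1+\Lambda/M)^{\delta(p)},\qquad 4<p<\infty .$$
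If \eqref{H} holds, then $\|U\|_\infty\le C_w\log(4n/M)+C(\Lambda/M)^{1/2}\log(2M)$.
\end{thm}

\subsection{Exponential weights}
An even weight $w=e^{-2Q}$ on $(-l,l)$, $l\le\infty$, is in the class $\mathcal F(C^2)$ of \cite{LL} if the following hold: $Q\in C^1$, $Q(0)=0$ and $Q(l-)=\infty$; $0<Q''\le CQ'^2/Q$ away from $0$; and $T=xQ'/Q$ satisfies $\inf T>1$ and $T(x)\le CT(y)$ for $0<x<y$. Here $C$ may depend on $Q$. We write $I_n=[-a_n,a_n]$.

\begin{cor}\label{cor:LL}
Let $w$ be an even weight in $\mathcal F(C^2)$, $1\le p\le\infty$ and $\delta>0$. Then $\sup_n\|v_n\|_p<\infty$, and $\sup_n\|S_n^\delta\|_p<\infty$ if and only if
$$(nT(a_n))^{\delta(p)/3}=O(n^\delta).$$
\end{cor}

For the standard examples of \cite{LL}, this condition on $\delta>0$ reads as follows.
$$
\begin{array}{lll}
Q=|x|^\alpha,\ \alpha>1: & T(a_n)\sim1, & \delta\ge\delta(p)/3;\\[2pt]
Q=e^{|x|^\alpha}-1,\ \alpha>1: & T(a_n)\sim\log n, & \delta>\delta(p)/3;\\[2pt]
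Q=(1-x^2)^{-\alpha}-1,\ \alpha>0:\ & T(a_n)\sim n^{2/(2\alpha+1)},\ & \delta\ge\frac{2\alpha+3}{6\alpha+3}\,\delta(p).
\end{array}
$$

\section{Pointwise estimate of the kernel}

\begin{thm}\label{thm:ker}
For every log-concave weight and every $n\ge1$,
\begin{equation}\label{ker}
|F_n(x,y)|\le CE(x)E(y)\Bigl(\frac{\chi(x)}{\chi(y)}+\frac{\chi(y)}{\chi(x)}\Bigr),\qquad x,y\in\RR,
\end{equation}
and
\begin{equation}\label{diag}
K_n(x,x)\le C/d(x),\qquad x\notin[\alpha+\eta^-,\beta-\eta^+].
\end{equation}
\end{thm}

The same construction yields the lower bounds needed for necessity.

\begin{prop}\label{prop:low}
There are absolute constants $A$ and $n_0$ such that, for $n>n_0$,
\begin{equation}\label{low}
\int_{I_n}|\psi_n|\ge c|I_n|^{1/2},\qquad
\sum_{n-A\Lambda_n\le k<n}\ \int_{|x-\beta_n|\le A\eta_n^+}\psi_k^2\,dx\ge\frac14 .
\end{equation}
\end{prop}

By approximation we may assume that $w$ is smooth. Then \eqref{diag} follows from \eqref{chr} with $L=0$. Let $L$ be a large absolute constant, to be fixed in \S\ref{ss:trunc}; until then all constants are independent of $L$. Put $h_\pm=L\eta^\pm$. If $\max h_\pm>|I|/100$, then $n\le n_0(L)$ and $\eta^\pm\ge c_L|I|$ by \eqref{growth}. In that case \eqref{ker} follows from \eqref{chr} and the Cauchy--Schwarz inequality. So we assume $h_\pm\le|I|/100$ and normalize $J=[\alpha+h_-,\beta-h_+]=[-1,1]$.

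\subsection{A weight on the unit circle}
Put $\lambda(\theta)=\rho(\cos\theta)$. Then $\lambda\ge|\sin\theta|$, $|\lambda'|\le2$, and $\lambda\sim|\theta|+\sqrt{h_+}$ for $|\theta|\le\pi/2$. Define
$$
\gamma(\theta)=\int_I\frac{\lambda(\theta)^2\rho(s)}{\lambda(\theta)^2+|s-\cos\theta|}V''(s)\,ds,\qquad Y=\lambda\gamma .
$$
For $|\theta|\le\pi/2$, Lemma \ref{lem:eq} gives $Y\sim N(\beta-\cos\theta)\ge c\lambda\sqrt{L/h_+}$. With \eqref{growth} and the mirror image, this yields
\begin{equation}\label{Y}
Y\ge c\sqrt L,\qquad \gamma\ge cn\lambda^2,\qquad
\int_{-\pi}^{\pi}\frac{d\theta}{\lambda\sqrt Y}\le CL^{-1/4}.
\end{equation}

Take a smooth $\phi_0\ge0$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, and set
$$\omega(\theta)^2=\sin^2\theta+\sum_\pm h_\pm\phi_0\bigl((1\mp\cos\theta)/h_\pm\bigr),\qquad\omega>0.$$
Then $\omega\sim\lambda$ and $|(\log\omega)^{(j)}|\le C\lambda^{-j}$ for $1\le j\le3$. Let $W=w(\cos\theta)\omega(\theta)$, let $D$ be the outer function with $|D|^2=W$ and $D(0)>0$, and put
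$$\Phi(\theta)=(n-\tfrac12)\theta+\arg D(e^{i\theta}).$$

\begin{lem}\label{lem:phase}
Let $L$ be large. Fix $\xi$, and write $\lambda=\lambda(\xi)$, $\gamma=\gamma(\xi)$ and $\ell(t)=\log(C_1\lambda/|\sin\frac t2|)$, where $C_1$ is a large absolute constant. On the arc $|\theta-\xi|\le\lambda/50$ we have $\Phi'\ge c\gamma$ and
$$\Phi'(\theta)=\int\ell(\theta-\phi)\,d\kappa(\phi)+\mathcal R(\theta).$$
Here $\kappa$ is a positive measure on the circle of mass at most $C\gamma$, the integrand is nonnegative, $\mathcal R\ge-C\gamma$, and $|\mathcal R(\theta)-\mathcal R(\theta')|\le C\gamma(|\theta-\theta'|/\lambda)^{1/2}$.
\end{lem}

\begin{proof}
Let $\Sigma=n+\partial_\theta\arg D_0$. Then $2(\Phi'-\Sigma)+1$ is the derivative of the conjugate function of $\log\omega$. Split $\log\omega-\log\omega(\xi)$ into a $C^3$ bump of width $\lambda$ and a function that vanishes for $|\phi-\xi|\le\lambda/10$. The modulus of the latter has mean $O(1+j)$ on $|\phi-\xi|\le2^j\lambda$, since $|\sin\phi|\le\lambda(\phi)\le\lambda+2|\phi-\xi|$. It follows that $\Phi'-\Sigma=O(1/\lambda)$ on the arc, with derivative $O(1/\lambda^2)$. As $1/\lambda\le C\gamma/\sqrt L$, it is enough to prove the lemma for $\Sigma$.

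The function $\Sigma/\pi$ is the density, in the variable $\theta\in[0,\pi]$, of the balayage of $\mu$ onto $J$. Thus
$$
\Sigma(\theta)=\pi|\sin\theta|\,\sigma(\cos\theta)+\int_{I\setminus J}\frac{\sqrt{t^2-1}}{|t-\cos\theta|}\,d\mu(t).
$$
If $\cos\theta\ge1-h_+$, the integral is at least $cN(h_+/2)/\sqrt{h_+}\sim\gamma(\theta)$; the left end is the same. Elsewhere $|\sin\theta|\sim\lambda(\theta)$, and the first term is at least $c\gamma(\theta)$ because $G_I(x,s)\ge c\rho(x)\rho(s)/(\rho(x)^2+|x-s|)$. Since $\gamma(\theta)\sim\gamma$ on the arc, $\Sigma\ge c\gamma$ there.

Formula \eqref{sigma} with $J$ in place of $I$ defines a measure whose potential differs on $J$ from that of the balayage by an affine function. Hence
$$
\Sigma(\theta)=\frac1{2\pi}\int_J\Gamma_s(\theta)V''(s)\,ds+A_0+A_1\cos\theta,\qquad
\Gamma_s(\theta)=|\sin\theta|\,G_J(\cos\theta,s)\ge0.
$$
Evaluation at $0$ and $\pi$, and integration, give $|A_1|\le A_0\le n$. By \eqref{Y}, the nonnegative term $A_0+A_1\cos\theta$ has derivative $O(\gamma/\lambda)$ on the arc. The same is true of the integral over $|s-\cos\xi|>\lambda^2/8$, where
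$$
|\Gamma_s'(\theta)|\le\frac{2|\sin\theta|\sqrt{1-s^2}}{|\cos\theta-s|}\le\frac{C\lambda\rho(s)}{\lambda^2+|s-\cos\xi|}.
$$
We put both terms into $\mathcal R$.

For the remaining $s=\cos\phi$, $0\le\phi\le\pi$, we have $\rho(s)\sim\lambda$ and $|\sin\frac{\theta\pm\phi}2|\le C_1\lambda$. The integral of $V''$ over these $s$ is therefore $O(\gamma/\lambda)$. Write
\begin{align*}
\Gamma_s(\theta)&=\sin\theta\,[\ell(\theta-\phi)-\ell(\theta+\phi)]
=\sin\phi\,[\ell(\theta-\phi)+\ell(\theta+\phi)]\\
&\qquad+(\sin\theta-\sin\phi)\ell(\theta-\phi)-(\sin\theta+\sin\phi)\ell(\theta+\phi).
\end{align*}
The term with the factor $\sin\phi$ defines $\kappa$. The second line is $O(\lambda)$, and its derivative is $O(1+\ell(\theta-\phi)+\ell(\theta+\phi))$, which has $L^2$ norm $O(\sqrt\lambda)$ on the arc. So its integral also goes into $\mathcal R$.
\end{proof}

\subsection{Estimate of a Hankel operator}
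Let $b=e^{2i\Phi}=\zeta^{2n-1}D/\overline D$ on the circle, and let $\Pi_-$ be the projection onto strictly negative frequencies.

\begin{lem}\label{lem:hankel}
For $k\in H^\infty$ we have $\|\Pi_-(bk)\|_\infty\le\varepsilon\|k\|_\infty$, where $\varepsilon$ depends only on $L$ and tends to $0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Extend $b$ to the disk by
$$b(e^{i\theta-t})=\exp\{(i-1)\Phi(\theta+t)+(i+1)\Phi(\theta-t)\},\qquad t>0.$$
Then $|(\partial_\theta+i\partial_t)b|=2q$, where
$$q(\theta,t)=|\Phi'(\theta+t)-\Phi'(\theta-t)|\,e^{-[\Phi(\theta+t)-\Phi(\theta-t)]}.$$
Apply Green's formula to the Cauchy integral of $bk$ at points outside the disk. It then suffices to show that
\begin{equation}\label{dbar}
\int_{|\theta-\xi|\le\pi}\int_0^\infty\frac{q(\theta,t)}{|\theta-\xi|+t}\,dt\,d\theta
\end{equation}
is small, uniformly in $\xi$.

Use the notation of Lemma \ref{lem:phase}. For $r\le\lambda/100$ let $B_r=\{|\theta-\xi|\le r,\ 0<t\le r\}$ and
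$$
v=\gamma\sqrt{r/\lambda}+\kappa\{|\phi-\xi|\le\sqrt{r\lambda}\},\qquad m=\min_{|\theta-\xi|\le2r}\Phi'(\theta).
$$
That lemma gives $v\le C\gamma\le Cm$ and $v\log(\lambda/r)\le Cm$. For $t\le r$,
$$\int_{|\theta-\xi|\le r}|\ell(\theta+t-\phi)-\ell(\theta-t-\phi)|\,d\theta\le C\sqrt{tr}\,\frac r{r+|\phi-\xi|},$$
so the integral of $|\Phi'(\theta+t)-\Phi'(\theta-t)|$ over the same arc is at most $Cv\sqrt{tr}$. Consequently
\begin{equation}\label{box}
\frac1r\iint_{B_r}q\le\frac{Cv}{\sqrt r}\int_0^r\sqrt t\,e^{-2mt}dt
\le C\min\Bigl\{\gamma r,\ \frac1{\sqrt{\gamma r}},\ \frac1{\log(\lambda/r)}\Bigr\}.
\end{equation}
Sum this over $r=2^{-j}\lambda/100$, and write $Y=Y(\xi)$. The terms with $\gamma r\notin[1/\log Y,\log^2Y]$ contribute $O(1/\log Y)$. There are $O(\log\log Y)$ others, each $O(1/\log Y)$. So $B_{\lambda/100}$ contributes at most $C\log\log Y/\log Y$ to \eqref{dbar}.

Outside this box, $|\theta-\xi|+t\ge c\lambda(\theta)$. Cover the circle, with bounded overlap, by arcs with centers $\xi_j$ and radii $r_j=\lambda(\xi_j)/100$. Over the $j$th arc use \eqref{box} for $t\le r_j$. For larger $t$, note that $\Phi'>0$ implies $q\le-\partial_t|b|$, whence $\int_{r_j}^\infty q\,dt\le e^{-cY(\xi_j)}$. The total is at most $C\sum_jY(\xi_j)^{-1/2}$. By \eqref{Y}, both contributions tend to $0$ as $L\to\infty$.
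\end{proof}

\subsection{The kernel of a truncated weight}\label{ss:trunc}
Let $\varphi$ be the orthonormal polynomial of degree $2n-1$ for $Wd\theta/2\pi$, let $\varphi^*$ be its reversed polynomial, and put $X=\varphi^*D$. The Fourier coefficients of $\varphi^*W$ of orders $1,\dots,2n-1$ vanish. Since $W$ is smooth and positive, we can write
$$\varphi^*W=\overline{k_1D}+\zeta^{2n-1}k_2D,\qquad k_1,k_2\in H^\infty,\quad k_2(0)=0.$$
Both $X=\overline{k_1}+bk_2$ and $\varphi D=b\overline X=bk_1+\overline{k_2}$ are in $H^\infty$. Hence
$$\overline{k_1}-\overline{k_1(0)}=-\Pi_-(bk_2),\qquad \overline{k_2}=-\Pi_-(bk_1).$$
The mean of $\varphi^*W$ is $1/\varphi^*(0)$, so $k_1(0)=1/X(0)>0$. Lemma \ref{lem:hankel} gives $\|X-k_1(0)\|_\infty\le C\varepsilon k_1(0)$, and therefore $\|X-1\|_\infty\le C\varepsilon$. Also $\Phi(0)=0$ and $\Phi(\arccos(1-h_+))\ge c\sqrt L$. We now fix $L$ so that
\begin{equation}\label{X}
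\|X-1\|_\infty\le1/10,\qquad \Phi(\arccos(1-h_+))\ge\pi/2 .
\end{equation}

Let $w_1(\cos\theta)=W(\theta)/|\sin\theta|$ on $J$ and $w_1=0$ off $J$. Let $w_2$ equal $w_1$ on $(-\infty,0)$ and $w$ on $[0,\infty)$, and let $w_3=w$. All three weights dominate $w$ on $J$. Denote by $\CK_j$ the reproducing kernel of the polynomials of degree less than $n$ in $L^2(w_j)$, and put $K^{(j)}(x,y)=\CK_j(x,y)\sqrt{w(x)w(y)}$. Thus $K^{(3)}=K_n$.

The Christoffel--Darboux formula on the circle \cite[\S11.4]{Sz} gives, with $g=e^{i\Phi}\overline X$,
\begin{equation}\label{K1}
\sqrt{\omega(\theta)\omega(\phi)}\,K^{(1)}(\cos\theta,\cos\phi)
=\frac1{2\pi}\sum_\pm\frac{\Im[g(\theta)\overline{g(\pm\phi)}]}{\sin\frac12(\theta\mp\phi)} .
\end{equation}
For $x=\cos\theta$ and $y=\cos\phi$ we have $|x-y|=2|\sin\frac{\theta+\phi}2\sin\frac{\theta-\phi}2|$, $\omega(\theta)^2\sim d^+(x)d^-(x)$, and
$$2|\sin\tfrac{\theta\pm\phi}2|\le\sqrt{d^+(x)d^-(y)}+\sqrt{d^-(x)d^+(y)}.$$
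So $(x-y)K^{(1)}$ satisfies \eqref{ker} on $J\times J$.

To extend this to $\RR^2$, let
$$\vartheta(\zeta)=\Bigl(\frac{1+\sqrt{\eta^+}-\zeta}{1+\sqrt{\eta^-}+\zeta}\Bigr)^{1/2}.$$
Then $|\arg\vartheta|\le\pi/4$ in the disk. Moreover $|\vartheta|\sim\chi(z)$ for real $z$, because $|1\mp\zeta|^2=2|\zeta||z\mp1|$. Suppose $\deg R\le n$ and $|R|\sqrt w\le a\chi+a'/\chi$ on $J$, with $a,a'>0$. The maximum principle for $\zeta^nD_0R/(a\vartheta+a'/\vartheta)$ and \eqref{green} give $|R|\sqrt w\le CE(a\chi+a'/\chi)$ on $\RR$. Applying this in each variable, we see that $(x-y)K^{(1)}$ satisfies \eqref{ker} everywhere.

\subsection{Proof of Theorem \ref{thm:ker}}
We restore the two ends one at a time. Write $\eta=\eta^+$ and $w_1-w_2=\Theta w$. The function $\Theta$ is supported in $Z=[1-h_+,\infty)$, and $\int|\Theta|E\le C\eta$. The reproducing property gives
\begin{equation}\label{korous}
K^{(2)}(x,y)=K^{(1)}(x,y)+\int_ZK^{(2)}(x,t)K^{(1)}(t,y)\Theta(t)\,dt .
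\end{equation}
By \eqref{chr},
\begin{equation}\label{zone}
|K^{(j)}(x,y)|\le CE(x)E(y)/\eta,\qquad x,y\ge1-2h_+ .
\end{equation}
Put $H(y)=\eta^{-1/4}\chi(y)E(y)/d^+(y)$, and note that $\chi\ge c\eta^{1/4}$ on $\RR$. We claim that
$$|K^{(1)}(t,y)|\le CE(t)H(y),\qquad t\in Z,\ y\in\RR .$$
For $y\ge1-2h_+$ this follows from \eqref{zone}. For smaller $y$ it follows from \eqref{ker} for $K^{(1)}$, since $t-y\ge c\,d^+(y)$ and $\chi(t)\le Cd^+(t)^{1/4}$.

By \eqref{korous} with $x\in Z$ and \eqref{zone}, the kernel $K^{(2)}$ satisfies the same bound. We use the symmetry of $K^{(2)}$ and apply \eqref{korous} again to obtain
$$|K^{(2)}(x,y)-K^{(1)}(x,y)|\le C\eta H(x)H(y),\qquad x,y\in\RR.$$
Now $|I|\,|x-y|\le d^+(x)d^-(y)+d^-(x)d^+(y)$, and
$$\eta H(x)H(y)d^+(x)d^-(y)=E(x)E(y)\frac{\eta^{1/2}\chi(x)}{\chi(y)^3}\le CE(x)E(y)\frac{\chi(x)}{\chi(y)}.$$
So $(x-y)K^{(2)}$ satisfies \eqref{ker}. The mirror image of this argument passes from $K^{(2)}$ to $K^{(3)}$. \qed

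\subsection{Proof of Proposition \ref{prop:low}}
The polynomial $R(\cos\theta)=\Re[e^{-in\theta}\varphi^*(e^{i\theta})]$ has degree $n$ and leading coefficient $2^{n-1}\varphi^*(0)\ge c2^n/D_0(0)$. By \eqref{range}, $\int R^2w\le C\int R^2w_1\le C$. Hence the leading coefficient of $p_n$ is at least $c2^n/D_0(0)$. The geometric mean of $|\psi_n(\cos\theta)|$ is then at least $c$, and Jensen's inequality gives $\int_J|\psi_n|\ge c$.

By \eqref{X} there is $\theta_1$ with $\cos\theta_1\ge1-h_+$ and $\Phi(\theta_1)=\pi/2$. Formula \eqref{K1} gives $K^{(1)}(\cos\theta_1,1)\ge c/\eta$. So $K^{(1)}(x_0,x_0)\ge c/\eta$ for $x_0=1$ or $x_0=\cos\theta_1$, and $K_n(x_0,x_0)\ge c/\eta$ by \eqref{range}. Let $Z'=\{|y-\beta|\le A'\eta\}$. For a large absolute constant $A'$, \eqref{ker} gives
$$\int_{\RR\setminus Z'}K_n(x_0,y)^2dy\le\frac C{\eta\sqrt{A'}}\le\frac12K_n(x_0,x_0).$$
The integral over $\RR$ equals $K_n(x_0,x_0)$, and $K_n(x_0,y)^2\le K_n(x_0,x_0)K_n(y,y)$. Hence $\int_{Z'}K_n(y,y)dy\ge1/2$. By the last assertion of Lemma \ref{lem:chr}, $\int_{Z'}K_{n-m}(y,y)dy\le Ce^{-cm/\Lambda_n}$. This is at most $1/4$ once $m$ is a large multiple of $\Lambda_n$. \qed

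\section{Boundedness of averages of partial sums}

We use the notation of Theorem \ref{thm:block} and normalize $|I_{2n}|=1$. Then $1/2\le|I_k|\le1$ for $k\in\CW$, by \eqref{length}.

\subsection{A local $L^2$ estimate}

\begin{lem}\label{lem:local}
Let $x\in\RR$ and $0<r\le1$. If $\mathcal G\subset\CW$ and $d_k(x)\le8r$ for all $k\in\mathcal G$, then
$$
\int_{|y-x|\le2r}\Bigl|\sum_{k\in\mathcal G}c_kF_k(x,y)\Bigr|^2dy
\le Cr^{3/2}\min\{M,r^{-1/2}\}\sum_{k\in\mathcal G}|c_k|^2d_k(x)^{-1/2}.
$$
\end{lem}

\begin{proof}
Splitting $\mathcal G$ in two, we may assume that it is nonempty and that $d_k(x)=d_k^+(x)$ on it. Then $d_k^-(x)\sim1$, and $r\ge cn^{-2}$ by \eqref{growth}. Let $m=\lceil r^{-1/2}\rceil\le Cn$, let $\mathsf T_m$ be the Chebyshev polynomial, and put
$$q(s)=\frac{1-\mathsf T_m(1-s)}{m^2s},\qquad \Xi(y)=q\Bigl(\frac{x-y}B\Bigr)^2 .$$
If the absolute constant $B$ is large, then $\Xi\ge1/4$ for $|y-x|\le2r$, and
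\begin{equation}\label{Xi}
\Xi(y)E_k(y)\le C(1+|x-y|/r)^{-2},\qquad y\in\RR,\ k\in\mathcal G .
\end{equation}
To see this, let $s=(x-y)/B$. For $0\le s\le2$ we have $0\le q\le\min\{1,2/(m^2s)\}$. For $s<0$ we have $|q|\le e^{2m\sqrt{|s|}}$ and $E_k(y)\le Ce^{-c|x-y|/r}$. For $s>2$ we have $|q|\le(2s)^m$ and $E_k(y)\le e^{-cnBs}$, so the product is at most $e^{-ns}\le Cr^2/|x-y|^2$.

By \eqref{ker}, \eqref{Xi} and $d_k(x)\le8r$,
$$
\int\Xi F_k(x,\cdot)^2\le C\int\frac{d_k(x)^{-1/2}\chi_k(y)^2+d_k(x)^{1/2}\chi_k(y)^{-2}}{(1+|x-y|/r)^2}\,dy
\le Cr^{3/2}d_k(x)^{-1/2}.
$$
Finally, $\Xi$ is a nonnegative polynomial of degree $2m-2$. By \eqref{CD}, the functions $F_j(x,\cdot)$ and $F_k(x,\cdot)$ are orthogonal in $L^2(\Xi\,dy)$ when $|j-k|\ge2m$. So each of them is orthogonal to all but $C\min\{M,m\}$ of the others, and the lemma follows.
\end{proof}

\subsection{The part near the diagonal}\label{ss:near}
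Let $r_k(x)$ be the largest power of $2$ not exceeding $\min\{1,d_k(x)/4\}$. Let $P_k^0$ be the operator whose kernel is $K_k$ restricted to $|x-y|\le r_k(x)$. We claim that
\begin{equation}\label{near}
\|P_k^0\|_p\le C_p,\qquad1<p<\infty .
\end{equation}
The functions $d_k^\pm$ are $1$-Lipschitz. So $\RR$ can be divided into intervals $\mathcal J$ whose enlargements $\mathcal J^*=\bigcup_{x\in\mathcal J}[x-r_k(x),x+r_k(x)]$ have bounded overlap, with $\chi_k$ constant up to a bounded factor on each $\mathcal J^*$. By \eqref{ker}, $|F_k|\le C$ on $\mathcal J^*\times\mathcal J^*$. Choose $y_1,y_2\in\mathcal J^*$ at which $|F_k|$ is at least half its supremum there. By \eqref{CD},
$$F_k(x,y)F_k(y_1,y_2)=F_k(x,y_1)F_k(y,y_2)-F_k(x,y_2)F_k(y,y_1).$$
Thus $F_k(x,y)=g_1(x)g_2(y)-g_2(x)g_1(y)$ with $|g_1|,|g_2|\le C$ on $\mathcal J^*$. The $L^p$ bound for the maximal Hilbert transform now gives \eqref{near}.

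We can already treat the partial sums. Let $|x-y|>r_k(x)$. Then either $|x-y|>1$ or $|x-y|\ge c(d_k(x)+d_k(y))$. If the minima $d_k(x)$ and $d_k(y)$ are attained at opposite ends, it follows that $|x-y|\ge c$. Hence \eqref{ker} bounds $|K_k(x,y)|$ by a constant times
$$
\frac{E_k(x)E_k(y)}{(d_k(x)d_k(y))^{1/4}}
+\sum_\pm\frac{(d_k^\pm(x)/d_k^\pm(y))^{1/4}+(d_k^\pm(y)/d_k^\pm(x))^{1/4}}{d_k^\pm(x)+d_k^\pm(y)} .
$$
For $4/3<p<4$ the first kernel is bounded on $L^p$ by H\"older's inequality. The others are homogeneous of degree $-1$ in $d_k^\pm$, and they are bounded because $\int_0^\infty t^{\pm1/4-1/p}(1+t)^{-1}dt<\infty$. Therefore
\begin{equation}\label{partial}
\|P_k\|_p\le C_p,\qquad4/3<p<4 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:block}}
Let $4<p\le\infty$, and write
$$U=\sum_{k\in\CW}c_kP_k^0+\sum_{r=2^{-j},\,j\ge1}U_r+U_* .$$
Here $U_r$ has the kernel $\sum_{k:\,r_k(x)\le r}c_kK_k(x,y)$ restricted to $r<|x-y|\le2r$, and $U_*$ has the kernel of $U$ restricted to $|x-y|>1$.

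If $r_k(x)\le r<1$, then $d_k(x)\le8r$. Lemma \ref{lem:local} and H\"older's inequality give
$$|U_rf(x)|^2\le Cr^{1/2-2/p}\min\{M,r^{-1/2}\}M^{-2}\sum_{k\in\CW}d_k(x)^{-1/2}\,\|f\|_p^2 .$$
Since $\|d_k^{-1/2}\|_{p/2}\le C_p\Lambda^{1-4/p}$, Minkowski's inequality yields
$$\|U_r\|_p^2\le C_p\,r^{-2/p}\min\{r^{1/2},M^{-1}\}\,\Lambda^{1-4/p}.$$
We sum separately over $r\le M^{-2}$ and $r>M^{-2}$. This bounds $\sum_r\|U_r\|_p$ by $C_p(\Lambda/M)^{1/2-2/p}$ if $p<\infty$, and by $C(\Lambda/M)^{1/2}\log(2M)$ if $p=\infty$.

For $U_*$, use $\int F_k(x,y)^2dy\le Cd_k(x)^{-1/2}$ and the orthogonality of $F_j(x,\cdot)$ and $F_k(x,\cdot)$ for $|j-k|\ge2$. In the same way we get $\|U_*\|_p^2\le C_pM^{-1}\Lambda^{1-4/p}$. Together with \eqref{near}, this proves the theorem for $p<\infty$.

It remains to estimate $\sum c_kP_k^0$ on $L^\infty$ under \eqref{H}. Fix $x$. If $x\notin[\alpha_k+\eta_k^-,\beta_k-\eta_k^+]$, then \eqref{diag} gives
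$$\int_{|x-y|\le r_k(x)}|K_k(x,y)|\,dy\le(2r_k(x)K_k(x,x))^{1/2}\le C.$$
For the other $k$, put $\Delta=\dist(x,\partial I_{2n})$. Then $r_k(x)\le\Delta$ and $K_k(x,x)\le K_{2n}(x,x)\le C_wn/\sqrt\Delta$. By Cauchy--Schwarz, the region $|x-y|\le\sqrt\Delta/n$ contributes at most $C_w$. Since $|F_k|\le C$ for $|x-y|\le r_k(x)$, the whole region $|x-y|\le r_0:=\sqrt\Delta/M$ contributes at most $C_w\log(4n/M)$.

For the rest, group these $k$ according to the value $r$ of $r_k(x)$. Within a group $4r\le d_k(x)\le8r$, so Lemma \ref{lem:local} gives
$$
\int_{r_0<|x-y|\le r}\Bigl|\sum_{r_k(x)=r}c_kK_k(x,y)\Bigr|dy\le C\Bigl(\frac{\sqrt r}{Mr_0}\Bigr)^{1/2}=C\Bigl(\frac r\Delta\Bigr)^{1/4}.
$$
The sum over dyadic $r\le\Delta$ is bounded. \qed

\section{Boundedness of Ces\`aro means}

By duality we may assume $p\ge2$.

\subsection{Proof of Theorem \ref{thm:univ}}
The case $\delta=0$ is \eqref{partial}. For $\delta>0$ and $n\ge1$,
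$$S_n^\delta=\sum_{k=1}^{n+1}b_kP_k,\qquad 0\le b_k=\frac{A_{n+1-k}^{\delta-1}}{A_n^\delta}\le C_\delta\,n^{-\delta}(n+2-k)^{\delta-1}.$$
Let $M$ run over the powers of $2$. Divide the indices $k<(n+1)/2$ into the blocks $M\le k<2M$, and the remaining indices into the blocks $M\le n+2-k<2M$. Each block gives an operator of the form in Theorem \ref{thm:block}. It is multiplied by $O(M/n)$ in the first case and by $O((M/n)^\delta)$ in the second.

Suppose that $\Lambda_k\le Bk^\tau$ for all $k$, where $0<\tau\le1$. For $4<p<\infty$ we obtain
\begin{equation}\label{sum}
\|S_n^\delta\|_p\le C_{p,\delta,B}\Bigl(1+\sum_{M\le2n}(M/n)^{\delta-\tau\delta(p)}M^{-(1-\tau)\delta(p)}\Bigr).
\end{equation}
By \eqref{Lrange} we may take $\tau=1$ and $B$ absolute. The sum is then bounded for $\delta>\delta(p)$. If $2\le p\le4$, choose $p_1>4$ with $\delta(p_1)<\delta$ and interpolate between $L^2$ and $L^{p_1}$. \qed

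\subsection{Proof of Theorems \ref{thm:sharp} and \ref{thm:end}}
Constants may now depend on $w$, $p$ and $\delta$.

(i)$\Rightarrow$(ii). This follows from $\proj_n=\sum_{j\le n}A_{n-j}^{-\delta-2}A_j^\delta S_j^\delta$ and $\sum_j|A_j^{-\delta-2}|<\infty$. In view of Theorem \ref{thm:univ}, all three statements hold for $2\le p\le4$. So let $4<p\le\infty$.

(ii)$\Rightarrow$(iii). We have $\|\proj_k\|_p=\|\psi_k\|_p\|\psi_k\|_{p'}$. The first inequality of \eqref{low} gives $\|\psi_k\|_{p'}\ge c|I_k|^{1/2-1/p}$ for $k>n_0$. Hence, by \eqref{length},
$$\|\psi_k\|_p^2\le C(k+1)^{2\delta}\Bigl(\frac n{(k+1)|I_n|}\Bigr)^{1-2/p},\qquad0\le k<n;$$
the finitely many $k\le n_0$ affect only the constant. The sum of these bounds over $n-A\Lambda_n\le k<n$ is at most $C\Lambda_nn^{2\delta}|I_n|^{2/p-1}$. This is clear if $A\Lambda_n\le n/2$, and otherwise we sum over all $k<n$. Apply the second inequality of \eqref{low} at the end with the smaller $\eta_n^\pm$, and use H\"older's inequality. We get
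$$\tfrac14\le C\Lambda_n^{-2(1-2/p)}\Lambda_nn^{2\delta}=C\Lambda_n^{-2\delta(p)}n^{2\delta}.$$

(iii)$\Rightarrow$(i). Under the hypotheses of either theorem, $\Lambda_k=O(k^\tau)$ for some $\tau<1$ with $\tau\delta(p)\le\delta$. For $p<\infty$ the sum in \eqref{sum} is then bounded. For $p=\infty$, the second part of Theorem \ref{thm:block} replaces that sum by
$$\sum_{M\le2n}\Bigl[(M/n)^\delta\log(4n/M)+(M/n)^{\delta-\tau/2}M^{-(1-\tau)/2}\log(2M)\Bigr],$$
which is also bounded.

Finally, Theorem \ref{thm:block} with $M=n$ gives $\|v_n\|_\infty\le C+Cn^{(\tau-1)/2}\log(2n)\le C$. Duality and interpolation cover the other $p$. \qed

\section{Proof of the results on exponential weights}

We prove Corollary \ref{cor:LL} by checking the hypotheses of Theorem \ref{thm:end}. Constants may depend on $w$. Put $T_n=T(a_n)$ and $\epsilon_n=(nT_n)^{-2/3}$. We use two results of \cite{LL}. First, by Lemmas 3.7 and 3.11 there, for some $\varepsilon>0$,
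\begin{equation}\label{LL1}
T_n\le Cn^{2-\varepsilon},\qquad1-a_n/a_{2n}\sim1/T_n .
\end{equation}
Second, by Theorem 9.3 there,
\begin{equation}\label{LL2}
K_n(x,x)\sim\frac n{a_n}\,\frac{(1-|x|/a_n+\epsilon_n)^{1/2}}{1-|x|/a_{2n}},\qquad|x|\le a_n,
\end{equation}
and $K_n(x,x)\le CK_n(a_n,a_n)$ for $|x|>a_n$.

By \eqref{LL1}, $\epsilon_n\le C/T_n$. So the denominator $1-|x|/a_{2n}$ is at least $c(1-|x|/a_n+\epsilon_n)$, and \eqref{H} follows.

Next, \eqref{LL2} gives $K_n(a_n,a_n)\sim(a_n\epsilon_n)^{-1}$. Comparison with \eqref{diag} shows that $\eta_n^+\le Ca_n\epsilon_n$. Hence $K_n(x,x)\le C(a_n\epsilon_n)^{-1}$ for $|x-a_n|\le A\eta_n^+$, and \eqref{low} forces $\eta_n^+\ge ca_n\epsilon_n$. Therefore
$$\Lambda_n\sim(nT(a_n))^{1/3}\le Cn^{1-\varepsilon/3},$$
and Theorem \ref{thm:end} gives the corollary. \qed

\end{document}
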